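# Symplectic billiards that are integrable on part of the phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baracco and Bernardi proved that a symplectic billiard table is an ellipse if its whole phase space is foliated by invariant circles. We show that it suffices to foliate the part above a circle of 4-periodic orbits, or the part below it if there is also a circle of 3-periodic orbits. No symmetry or closeness to an ellipse is assumed. For algebraic tables, an arbitrarily thin foliated collar suffices.

## 1. Results

A *table* is a closed convex $C^2$ plane curve of positive curvature. Identify $\mathbb R^2=\mathbb C$ and put $[z,w]=\operatorname{Im}(\bar zw)$. If $p$ is the support function, the table is $\gamma(s)=(p+ip')e^{is}$, with $p+p''>0$. The phase space is the cylinder
$$\mathcal P=\{(s,t):0<t-s<\pi\}/(2\pi,2\pi)\mathbb Z .$$
The symplectic billiard map [AT] is $\Phi(s,t)=(t,t')$, where $[\gamma'(t),\gamma(t')-\gamma(s)]=0$.

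An *invariant circle* is a non-contractible invariant simple closed curve. By Birkhoff's theorem it is the graph $t=Ts$ of a lifted circle homeomorphism. Its rotation number lies in $(0,\frac12)$. It is *periodic* if all its points are periodic, and *$q$-periodic* if in addition its rotation number is $1/q$. A region is *foliated* if it is a disjoint union of invariant circles.

### Previous results

To my knowledge, the best previous results for symplectic billiards are these.

* If all of $\mathcal P$ is foliated, the table is an ellipse (Baracco–Bernardi [BB]).
* If a **centrally symmetric** table has a 4-periodic circle, and the region on one side of it is foliated, the table is an ellipse (Baracco–Bernardi–Nardi [BBN]). Tables with rotational symmetry are treated by Bialy–Tsodikovich [BT].
* A rationally integrable table **close to an ellipse** is an ellipse (Tsodikovich [T]).

For the Euclidean reflection law, see [B, BM, KKZ] and the recent preprints [O], which present a proof of the near-boundary Birkhoff conjecture. None of those theorems is used here.

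### New results

**Theorem A.** *Suppose a table has a 4-periodic circle. Let $\mathcal P^-$ and $\mathcal P^+$ be the regions below and above it, adjacent to $t=s$ and $t=s+\pi$ respectively. The table is an ellipse in each of the following cases:*

*(a) $\mathcal P^+$ is foliated;*

*(b) $\mathcal P^-$ is foliated and there is a 3-periodic circle.*

Part (a) removes the symmetry assumption from [BBN] for the upper region. Part (b) replaces it, for the lower region, by one further invariant circle. Many non-symmetric tables have a 4-periodic circle, for example all tables of constant width. With Lemma 2(ii) below, we get a direct strengthening of [BB].

**Corollary.** *A table is an ellipse if the region above an invariant circle of rotation number $<1/4$ is foliated. The same holds for the region below an invariant circle of rotation number $>1/3$.*

Call a table *algebraic* if it is real analytic and lies on an algebraic curve. This includes every table whose support function is a trigonometric polynomial.

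**Theorem B.** *Suppose that for some $\rho_0>0$ an algebraic table has a periodic circle of every rational rotation number in $(0,\rho_0)$. Then it is an ellipse. In particular, this holds if the region below some invariant circle is foliated, however thin that region is.*

No polynomial, rational or differentiable first integral is assumed. I do not prove Theorem B for general smooth tables.

### Sources of ideas

Theorem A (§§2–4) rests on an exact spectral formula for the total action of $\mathcal P^\pm$. Comparing total action with Mather's $\beta$-function is in the spirit of Siburg [Si]. Averaging inscribed polygons goes back to Sas [Sa], and the affine normalization is that of [BB].

For Theorem B (§§5–7), I take from [O] the idea that periodic circles force a convergent conjugacy through a Newton scheme with two Fourier divisions. I implement it in the Lagrangian form of Levi–Moser [LM]. The study of complex singular and inflection points is inspired by work on polynomial integrability, such as [G].

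## 2. Invariant circles

Put $L(s,t)=[\gamma(s),\gamma(t)]$. The reflection law reads $L_2(s,t)+L_1(t,t')=0$. We have $L_{12}>0$ on $\mathcal P$, and $\Phi$ preserves $d\Omega=L_{12}\,ds\,dt$ [AT]. Define
$$B(h)=\frac1{2\pi}\int_0^{2\pi}L(s,s+h)\,ds .$$
For an invariant circle $T$, let $h$ be $2\pi$ times its rotation number, and let
$$I=-\frac1{2\pi}\int_0^{2\pi}L_1(s,Ts)\,ds .$$
The first two lemmas are standard.

**Lemma 1.** *The time average of $L$ has the same value $\beta$ on all orbits in $T$. We have $B(h)\le\beta$. For any other invariant circle, $\tilde\beta\le\beta+I(\tilde h-h)$.*

*Proof.* Let $S(t)=-\int_0^tL_1(s,Ts)\,ds$, so that $S(t)-It$ is periodic. The function $K=L(s,t)-S(t)+S(s)$ has derivatives
$$K_1=L_1(s,t)-L_1(s,Ts),\qquad K_2=L_2(s,t)-L_2(T^{-1}t,t).$$
Both vanish on the graph of $T$, which is rectifiable. So $K$ is constant there. Thus $\beta$ exists, and the constant is $\beta-Ih$.

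Since $K_2$ has the sign of $Ts-t$, we have $K\le\beta-Ih$ on $\mathcal P$. Average this inequality over $t=s+h$, or along an orbit in the other circle. ∎

The leaves of a foliated annulus are ordered, and for each $s$ the values $Ts$ fill an interval. By Dini's theorem, the leaves and the two boundary curves form a one-parameter family that is continuous in the uniform norm.

**Lemma 2.** *(i) If $T$ is a periodic circle of rotation number $l/q$, every orbit segment with $s_q=s_0+2\pi l$ lies on $T$.*

*(ii) In a foliated annulus, every rational $l/q$ strictly between the rotation numbers of two leaves is the rotation number of a periodic leaf.*

*Proof.* (i) The reflection law and $L_{12}>0$ show that $s_1>Ts_0$ implies $s_2>Ts_1$, and so on. This would give $s_q>T^qs_0=s_0+2\pi l$. The case $s_1<Ts_0$ is symmetric.

(ii) The leaves of rotation number $l/q$ form an interval $[T_-,T_+]$. By continuity, $T_-^q\le \mathrm{id}+2\pi l\le T_+^q$. It remains to show $T_-=T_+$.

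Suppose $T_-<T_+$. Almost every point between them is recurrent, hence periodic because its leaf has rational rotation number. Continuity gives $T_-^q=T_+^q$, a contradiction. ∎

Suppose there is a 4-periodic circle, with invariants $\beta_4,I_4$. Put $J^-=(0,\frac\pi2)$, $J^+=(\frac\pi2,\pi)$ and
$$Q^\pm=\int_{\mathcal P^\pm}L\,d\Omega\mp2\pi\beta_4I_4 .$$

**Lemma 3.** *If $\mathcal P^\pm$ is foliated and $\int_{J^\pm}B(h)\sin h\,dh\ge0$, then*
$$2Q^\pm\ge\Big(4\int_{J^\pm}B(h)\sin h\,dh\Big)^2 .$$

*Proof.* The area between leaves $T<\tilde T$ is $2\pi(I-\tilde I)$. So $I$ parametrizes the leaves, and $h$ is a continuous non-increasing function of $I$. By Lemma 1,
$$\tilde I(\tilde h-h)\le\tilde\beta-\beta\le I(\tilde h-h).$$
Thus $\beta$ is a Lipschitz function of $h\in J^\pm$, with $d\beta=I\,dh$. It tends to $0$ at the boundary of $\mathcal P$, because $L(s,s)=0$ and $L(s,s+\pi)+L(s+\pi,s+2\pi)=0$.

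Invariance of $\Omega$ gives $\int_{\mathcal P^\pm}L\,d\Omega=2\pi\int\beta\,dI$. Integration by parts and the Cauchy–Schwarz inequality now give
$$Q^\pm=2\pi\int_{J^\pm}I^2dh\ge8\Big(\int_{J^\pm}I\cos h\,dh\Big)^2=8\Big(\int_{J^\pm}\beta\sin h\,dh\Big)^2 .$$
Finally, $\beta\ge B$. ∎

## 3. The total action on each side of a 4-periodic circle

Write $\gamma=c+m$, where $c(s)=\frac12(\gamma(s)-\gamma(s+\pi))$. The curve $c$ is a centrally symmetric table, and $m$ is $\pi$-periodic. Let $A$ and $A_c$ be the areas enclosed by $\gamma$ and $c$, and put $M=A_c-A$.

**Proposition 4.** *If there is a 4-periodic circle, then $0\le M\le A_c/2$ and*
$$2Q^+\le A^2+\tfrac45A_cM,\qquad 2Q^-\le A^2+\tfrac43A_cM .$$

*Proof.* **Step 1: a moving frame.** Let $T$ be the circle. The tangents at $s$ and $T^2s$ are parallel to the same diagonal of the orbit, so $T^2s=s+\pi$. The reflection law then says that $c(Ts)$ has polar angle $s+\pi/2$. Hence $T$ is a $C^1$ diffeomorphism.

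Use the parameter $t=(s+Ts)/2$, in which $T$ is the shift by $\pi/2$. This does not change $Q^\pm$. Write $f_+(t)=f(t+\pi/2)$.

Since $c'\parallel c_+$, the function $[c,c_+]$ is constant. The assertions are homogeneous, so we rescale to make $[c,c_+]=1$. Then
$$c'=ac_+,\qquad c_+'=-a_+c,\qquad A_c=\int_0^\pi a\,dt,$$
where $a>0$ is $\pi$-periodic.

The periodic quadrilaterals have area $2$, so $\beta_4=1$ and $A\ge2$. The curve $c$ lies in a parallelogram with vertices $\pm c\pm c_+$, so $A_c\le4$. Hence $M\le A_c/2$.

Write $m=xc+yc_+$ and $m'=rc'$. The functions $x,y,r$ are *antiperiodic*: they change sign under $t\mapsto t+\pi$. They satisfy $x'=a_+y$ and $y'=a(r-x)$.

On real antiperiodic functions define
$$\langle f,g\rangle=\int_0^{2\pi}fg\,a\,dt,\qquad Df=f_+'/a .$$
The operator $D$ is symmetric, because $\int f_+'g=-\int f_+g'=\int fg_+'$. It has a compact inverse. We have $Dx=y_+$ and $r=(1-D^2)x$.

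Let $x=\sum x_\lambda$ be the expansion in eigenfunctions of $D$. Then
$$M=-\tfrac12\int_0^{2\pi}[m,m']\,dt=-\tfrac12\langle x,r\rangle=\sum_\lambda M_\lambda,\qquad M_\lambda:=\tfrac12(\lambda^2-1)\|x_\lambda\|^2 .$$

**Step 2: an exact formula.** We claim that
$$2Q^\pm=A^2\mp8\sum_\lambda M_\lambda/\lambda. \tag{1}$$
Put $\sigma=[\gamma,\gamma']=a(1+rx)+ag$, where $g=x+r$. The Plücker identity $LL_{12}-L_1L_2=\sigma(s)\sigma(t)$ gives
$$2LL_{12}=\sigma(s)\sigma(t)+\partial_t(LL_1). \tag{2}$$

Integrate the first term over $\mathcal P^\pm$.

* The map $(s,t)\mapsto(t,s+\pi)$ exchanges the two regions. So the $\pi$-periodic part of $\sigma$, whose integral is $2A$, contributes $A^2$ to each.
* The mixed terms vanish, as one sees by shifting both variables by $\pi$.
* For $f=D^{-1}g$ we have $\int_s^{s+\pi/2}ag=-f(s)-f_+(s)$ and $\int agf_+=\int f_+'f_+=0$. So the antiperiodic part contributes $-\langle g,D^{-1}g\rangle$ on $\mathcal P^-$, and the opposite on $\mathcal P^+$.

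The second term of (2) gives boundary integrals. On the 4-periodic circle,
$$L=1+x+x_++[m,m_+],\qquad L_1=ay_++ary_+,\qquad ary_+=[m',m_+].$$
Thus $2\pi I_4=-\langle r,Dx\rangle$, and the $\pi$-periodic part of $LL_1$ is
$$agy_++x_+x_+'+[m,m_+][m',m_+].$$
The middle term has integral zero. A shift by $\pi/2$ turns the last term into $[m,m_+][m,m_+']$, so its integral is $\frac12\int[m,m_+][m,m_+]'=0$. Hence $\int LL_1=\langle g,Dx\rangle$ on this circle.

On $t=s+\pi$, the same argument with a shift by $\pi$ gives $\int LL_1=0$. On $t=s$ we have $L=0$. Altogether,
$$2Q^\pm=A^2\mp\big(\langle g,Dx-D^{-1}g\rangle-2\langle r,Dx\rangle\big).$$
Substituting $r=(1-D^2)x$ and $g=(2-D^2)x$ turns the bracket into $4\langle x,(D-D^{-1})x\rangle$. This proves (1).

**Step 3: the spectrum.** Let $Df=\lambda f$ with $f\ne0$. Then $f_+'=\lambda af$ and $f'=-\lambda a_+f_+$. So $z=f+if_+$ never vanishes, and its argument satisfies
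$$\psi'=\lambda(a\cos^2\psi+a_+\sin^2\psi). \tag{3}$$
Since $z_+=-iz$, we have $\psi_+-\psi=N\pi/2$, where $N\equiv-1\pmod4$. The integer $N$ has the sign of $\lambda$.

For a constant vector $e\neq0$, the function $[e,c_+]$ is an eigenfunction with $\lambda=-1$ and $N=-1$. These functions realize every initial value of $\psi$. The right side of (3) is strictly increasing in $\lambda$, so $N=-1$ forces $\lambda=-1$. Every other eigenvalue therefore has $N\ge3$ or $N\le-5$.

We now use Lyapunov's classical argument. An interval of length $\pi$ starting at a zero of $f$ splits into $2|N|$ intervals $U$, on each of which $z$ crosses one quadrant. Both $f$ and $f_+$ vanish at an endpoint of $U$, so
$$\max_U|f_+|\le|\lambda|\max_U|f|\int_Ua,\qquad \max_U|f|\le|\lambda|\max_U|f_+|\int_Ua_+ .$$
Multiplying and applying the AM–GM inequality gives $|\lambda|\int_U(a+a_+)\ge2$. Summing over $U$ gives $|\lambda|\ge2|N|/A_c$.

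Thus every eigenvalue $\lambda\ne-1$ satisfies $\lambda\ge6/A_c$ or $\lambda\le-10/A_c$. Since $A_c\le4$, all $M_\lambda$ are non-negative. Also $M_{-1}=0$. The proposition follows from (1). ∎

## 4. Proof of Theorem A

Write $p=\sum p_ne^{ins}$. Replace the table by an $SL_2(\mathbb R)$-image of least perimeter. The first variation gives $\int(p+p'')e^{2is}ds=0$, so $p_{\pm2}=0$. Rescale so that $\pi p_0^2=1$, and put
$$\delta_n=2\pi(n^2-1)|p_n|^2\quad(n\ge3),\qquad E=\sum_{n\text{ even}}\delta_n .$$
The formula $A=\pi\sum(1-n^2)|p_n|^2$ gives
$$A_c=1-E,\qquad M=\sum_{n\text{ odd}}\delta_n,\qquad A=1-E-M>0 .$$
We must show that $E=M=0$, for then the normalized table is a circle.

Since $\gamma=\sum(1-n)p_ne^{i(n+1)s}$, we have
$$B(h)=\sum_{n\in\mathbb Z}(1-n)^2|p_n|^2\sin((n+1)h). \tag{4}$$
For integers $k\ne\pm1$,
$$\int_0^{\pi/2}\sin kh\,\sin h\,dh=-\frac{k\cos(k\pi/2)}{k^2-1}=-\int_{\pi/2}^{\pi}\sin kh\,\sin h\,dh .$$
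Pairing $n$ with $-n$, we obtain
$$4\int_{J^\pm}B\sin h\,dh=1\mp\Xi,\qquad \Xi=\sum_{n\ge3\text{ odd}}\xi_n\delta_n,\qquad \xi_n=\frac{4(n^2+2)\sin(n\pi/2)}{\pi n(n^2-4)} .$$
The numbers $|\xi_n|$ decrease, and
$$\xi_3\approx-0.9337,\quad\xi_5\approx0.3274,\quad\xi_7\approx-0.2061,\quad\xi_9\approx0.1525,\quad\xi_{11}\approx-0.1217 .$$
In particular $|\Xi|\le M\le\frac12$, so Lemma 3 applies.

### Part (a)

We have $\Xi\le M/3$. Lemma 3 and Proposition 4 give
$$(E+A_c-M/3)^2\le(A_c-M)^2+\tfrac45A_cM .$$
Hence $E^2+M(\frac8{15}A_c-\frac89M)\le0$. Since $M\le A_c/2$, this forces $E=M=0$. ∎

### Part (b)

The same two results give $(1+\Xi)^2\le A_c^2-\frac23A_cM+M^2$. Since $E+M<1$, it follows that
$$2\Xi+\tfrac23M+E\le M^2. \tag{5}$$
Only $\delta_3$ has a negative coefficient on the left. We control it with the 3-periodic circle.

A circumscribed triangle of least area touches the table at the midpoints of its sides, by the first variation. These midpoints form a 3-periodic orbit. By Lemmas 2(i) and 1, they span a triangle of area at least $\frac32B(2\pi/3)$. So every circumscribed triangle has area at least $6B(2\pi/3)$.

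The circumscribed equilateral triangles have inradius $\tilde p(s)=\frac13\sum_{j=0}^2p(s+2\pi j/3)$ and area $3\sqrt3\,\tilde p^{\,2}$. The non-negative function $\tilde p-\min\tilde p$ has third Fourier coefficient $p_3$, so $0<\min\tilde p\le p_0-|p_3|$. By (4),
$$(p_0-|p_3|)^2\ge\tfrac2{\sqrt3}B(2\pi/3)\ge p_0^2+20|p_3|^2-\sum_{n\in\mathbb Z,\ n\equiv1\,(3)}(n-1)^2|p_n|^2 .$$
Put $z=|p_3|/p_0$, so that $\delta_3=16z^2$. Let $\delta_*$ be the sum of $\delta_n$ over odd $n\ge11$. The last inequality implies
$$2z+19z^2\le W_1+W_2,\qquad W_1=\tfrac38\delta_7+\tfrac35\delta_*,\quad W_2=\tfrac34\delta_5+\tfrac9{14}E .$$

Since $p+p''>0$, we have $(n^2-1)|p_n|\le p_0$. Thus $\delta_n\le2/(n^2-1)$, and
$$z\le\tfrac18,\quad\delta_5\le\tfrac1{12},\quad\delta_7\le\tfrac1{24},\quad\delta_9\le\tfrac1{40},\quad\delta_*\le\tfrac1{10},\quad W_1<0.08 .$$
Regard $16z^2$ as a function of $W=2z+19z^2$. It is at most $W/5$ when $z\le2/61$, which covers $W\le0.08$. Its slope $16z/(1+19z)$ is below $3/5$ when $z\le1/8$. Therefore
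$$\delta_3\le\tfrac15W_1+\tfrac35W_2\le0.08\,\delta_7+0.12\,\delta_*+0.45\,\delta_5+0.39\,E. \tag{6}$$

It follows that $M\le S_4+0.39E$, where $S_1,\dots,S_4$ are the partial sums of
$$1.08\,\delta_7+1.12\,\delta_*+1.45\,\delta_5+\delta_9 .$$
They are at most $0.045$, $0.157$, $0.278$ and $0.303$. As $M\le\frac12$, we have $M^2\le S_4^2+0.39E$. Writing $S_4^2=\sum(S_j+S_{j-1})(S_j-S_{j-1})$ with $S_0=0$ gives
$$M^2\le0.05\,\delta_7+0.23\,\delta_*+0.64\,\delta_5+0.59\,\delta_9+0.39\,E .$$
On the other hand, the values of $\xi_n$ and (6) give
$$\begin{aligned}2\Xi+\tfrac23M+E&\ge-1.21\,\delta_3+0.25\,\delta_7+0.42\,\delta_*+1.32\,\delta_5+0.97\,\delta_9+E\\&\ge0.15\,\delta_7+0.27\,\delta_*+0.77\,\delta_5+0.97\,\delta_9+0.52\,E .\end{aligned}$$
Each coefficient exceeds the corresponding one in the bound for $M^2$. So (5) forces $\delta_7=\delta_*=\delta_5=\delta_9=E=0$, and (6) gives $\delta_3=0$. ∎

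## 5. A convergent conjugacy near the boundary

The rest of the paper is independent of §§3–4, and some letters are reused. Let the table be real analytic. Rescale it and use affine arclength, so that $\gamma$ is $2\pi$-periodic and $[\gamma',\gamma'']=1$.

For a function $f(\theta,h)$ write $f'=\partial_\theta f$, $f^\pm=f(\theta\pm h,h)$ and $\nabla f=f^+-f$. Let $f_n(h)$ be its Fourier coefficients in $\theta$. Given $u$ with $u-\theta$ periodic, put
$$\Gamma=\gamma\circ u,\qquad \mathcal E=\mathcal E(u)=[\Gamma',\Gamma^+-\Gamma^-].$$

**Proposition 5.** *Suppose there are periodic circles of all rational rotation numbers in $(0,\rho_0)$. Then $\mathcal E(u)=0$ has a solution that is holomorphic near $\mathbb R\times\{0\}$ and has $u'\ne0$.*

*Proof.* **Identities.** Integration by parts gives $\mathcal E_0=0$. Taylor expansion gives $\mathcal E=h^3(u'^2u''+O(h^2))$. Put
$$a=[\Gamma',(\Gamma')^+],\qquad w=u_h/u',\qquad b=a(1+\nabla w).$$
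Using $\mathcal E'=[\Gamma'',\Gamma^+-\Gamma^-]+a+a^-$, direct differentiation gives
$$\mathcal E(u+vu')=\mathcal E+(v\mathcal E)'+a\nabla v-(a\nabla v)^-+O(\|v\|_{C^1}^2), \tag{7}$$
$$\partial_h\mathcal E=(w\mathcal E)'+b-b^-. \tag{8}$$

There is a real formal solution $u=\theta+\sum_{j\ge2}h^ju^{(j)}(\theta)$. Indeed, adding $h^ju^{(j)}$ changes the coefficient of $h^{j+3}$ in $\mathcal E$ by $(u^{(j)})''$, and that coefficient has mean zero.

**Domains and conventions.** Let $r$ be small and $r\le\sigma\le2r$. For an interval $J\subset[-1,1]$ containing $0$, define the convex domain
$$D^J_\sigma=\{|h|<\sigma,\ |\operatorname{Im}(\theta+jh)|<4\sigma\text{ for all }j\in J\}.$$
A bounded periodic holomorphic function on it satisfies
$$|f_n(h)|\le\|f\|\,e^{-4\sigma|n|}\,\omega_n^J(h),\qquad \omega^J_n(h)=\max_{j\in J}|e^{injh}|\ge1 .$$
Conversely, such bounds give $|f|\le C\|f\|/\delta$ on $D^J_{\sigma-\delta}$.

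Assume that $u$ is holomorphic on $D_\sigma^{\{0\}}$ and real at real points. Assume also that $\partial_\theta^j\partial_h^k(u-\theta)$, for $j\le3$ and $k\le1$, is bounded by a small constant depending only on $\gamma$. Then $|a/h-1|\le\frac12$ and $|b/h-1|\le\frac12$.

Let $|\mathcal E|\le\varepsilon$ on $D_\sigma^{[-1,1]}$. Take $\delta\ll r$ and $K=\lceil\delta^{-1}\log(1/\varepsilon)\rceil$. Write $f\lesssim\eta$ if
$$|f|\le C(K/\delta)^C\eta\quad\text{on the relevant }D^J_{\sigma-C\delta},$$
with $C$ depending only on $\gamma$. Cauchy estimates show that this relation survives differentiation. It also survives division by $h$ when $f$ vanishes at $h=0$. We assume $C(K/\delta)^C\varepsilon\le1$ for a large $C$.

A *resonance* is a pair $(n,h_0)$ with $0<|n|\le K$, $0<|h_0|<\sigma-C\delta$ and $e^{inh_0}=1$. Call $g$ *small at resonances* if $g_n(h_0)\,e^{4(\sigma-C\delta)|n|}\lesssim\varepsilon^2$ at all of them.

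**Step 1: division.** Let $j\in\{-1,0\}$ and $1\le k\le3$. Suppose that $g\lesssim\varepsilon$ on $D^{[j,1]}$, that $g=O(h^k)$, and that $g$ is small at resonances. We construct $v$ on $D^{[j,0]}$ with
$$v\lesssim\varepsilon,\qquad v=O(h^{k-1}),\qquad \nabla v-(g-g_0)\lesssim\varepsilon^2 .$$
For $0<|n|\le K$ set
$$v_n(h)=\frac{g_n(h)}{e^{inh}-1}-\sum_{h_0}\frac{g_n(h_0)}{in(h-h_0)}\Big(\frac h{h_0}\Big)^2,$$
where the sum runs over the resonances $(n,h_0)$. Set the other coefficients to zero. Each $v_n$ is holomorphic. The sum has at most $K$ terms, and $|h_0|\ge2\pi/K$.

Outside the discs of radius $\delta/(2|n|)$ about the zeros of $e^{inh}-1$, we have
$$|e^{inh}-1|\ge c\,\delta\max(1,|e^{inh}|)=c\,\delta\,\omega_n^{[j,1]}/\omega_n^{[j,0]} .$$
Inside these discs the weights are comparable to $1$, and the maximum principle applies. This gives $v\lesssim\varepsilon$. The error consists of the Fourier tail of $g$ and of $e^{inh}-1$ times the subtracted terms. Both are $\lesssim\varepsilon^2$.

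Apply this to $g=\nabla(b^-)$, which vanishes at resonances and is $\lesssim\varepsilon$ by (8). The resulting $v$ is the Fourier truncation of $b^--b_0$, and the tail is $\lesssim\varepsilon$. Hence
$$b-b_0\lesssim\varepsilon. \tag{9}$$

**Step 2: $\mathcal E$ is small at resonances.** Fix a resonant $h=2\pi l/q$ in lowest terms, so $q\le K$. Put $\theta_j=\theta+jh$ and $a^{(j)}=a(\theta_j)$. For a $q$-periodic sequence $z$ with $z_0=0$, let
$$F_j=[\Gamma'(\theta_j+z_j),\,\Gamma(\theta_{j+1}+z_{j+1})-\Gamma(\theta_{j-1}+z_{j-1})].$$
Then
$$F_j=\mathcal E(\theta_j)+\mathcal E'(\theta_j)z_j+a^{(j)}(z_{j+1}-z_j)-a^{(j-1)}(z_j-z_{j-1})+O(|z|^2). \tag{10}$$
The second-difference operator in (10), with $z_0=z_q=0$, is inverted by summing twice. Since $\operatorname{Re}(h/a)\ge2/3$, its inverse has norm at most $Cq^3$. The contraction principle gives a solution $z\lesssim\varepsilon$ of $F_1=\dots=F_{q-1}=0$. It is holomorphic in $\theta$ and real for real $\theta$.

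For real $\theta$, the points $s_j=u(\theta_j+z_j,h)$ form an orbit segment with $s_q=s_0+2\pi l$, read backwards if $h<0$. By Lemma 2(i) this orbit is periodic, so $F_0=0$. By analytic continuation, $F_0=0$ for complex $\theta$ too.

Summing (10) over a period gives $\sum_j\mathcal E(\theta+jh)\lesssim\varepsilon^2$. For $q\mid n$, the $n$th Fourier coefficient of this sum is $q\,\mathcal E_n(h)$. This proves the claim.

**Step 3: the correction.** Steps 1 and 2 give $\chi=O(h^2)$ on $D^{[-1,0]}$ with
$$\nabla\chi=\mathcal E-R,\qquad\chi\lesssim\varepsilon,\qquad R\lesssim\varepsilon^2 .$$
On $D^{[0,1]}$ put $G=\chi^+(1+\nabla w)=\chi^++\nabla(\chi w)-w\nabla\chi$. At a resonance,
$$G_n=\chi_n-(w\mathcal E)_n+(wR)_n .$$
Differentiating $(e^{inh}-1)\chi_n=\mathcal E_n-R_n$ and using (8) gives, at the same point,
$$in\chi_n=in(w\mathcal E)_n-\partial_hR_n .$$
So $G$ is small at resonances. Step 1 gives $\psi=O(h)$ on $D^{\{0\}}$ with $\psi\lesssim\varepsilon$ and $\nabla\psi=G-G_0-\tilde R$, where $\tilde R\lesssim\varepsilon^2$.

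Set $v=(G_0w-\psi)/b_0$. It is holomorphic and real at real points, and $v\lesssim\varepsilon$. Moreover,
$$a\nabla v=(G_0-\chi^+)\,b/b_0+a\tilde R/b_0 .$$
By (9), $a\nabla v-(G_0-\chi^+)\lesssim\varepsilon^2$. Hence (7) gives $\mathcal E(u+vu')\lesssim\varepsilon^2$.

**Step 4: iteration.** Fix a large $N$, and truncate the formal solution at order $N$. For small $r$, its error on $D_{2r}^{[-1,1]}$ is at most $\varepsilon_0=r^N$.

Take $\delta_k=cr2^{-k}$ with $c$ small, and $\varepsilon_{k+1}=\varepsilon_k^{3/2}$. For $N$ large and $r$ small, $C(K_k/\delta_k)^C\le\varepsilon_k^{-1/2}$ for every $k$. The corrections and their required derivatives are then at most $\varepsilon_k^{1/2}$, so the standing assumptions persist. The iteration converges on $D_r^{\{0\}}$. ∎

## 6. Continuation along the complex curve

Let $f(s,y)$ be a holomorphic map that fixes $y=0$ pointwise, with $y\circ f=y+O(y^2)$. Then $f^*-1$ raises the order in $y$. So the *generator* $X=\log f^*$ is a well-defined $f$-invariant formal vector field. It is a power series in $y$ with coefficients holomorphic in $s$, and it does not depend on the choice of coordinates. We say that $X$ *converges at* $s_0$ if it is holomorphic near $(s_0,0)$.

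This applies to any complex curve $\gamma$, wherever $[\gamma',\gamma'']\ne0$. There the function $s\mapsto[\gamma'(t),\gamma(s)]$ has a non-degenerate critical point at $s=t$. Let $\tau_t$ be the local involution preserving this function. Then $\Phi(s,t)=(t,\tau_t(s))$ is holomorphic near the diagonal. In affine arclength, with $y=t-s$,
$$\Phi(s,y)=(s+y,\ y+O(y^3)).$$

In the situation of Proposition 5, the map $(\theta,h)\mapsto(u,u^+)$ conjugates the shear $(\theta+h,h)$ to $\Phi$. The shear has generator $h\partial_\theta$. So $X$ converges at the real points of the table.

**Lemma 6.** *On a connected complex curve with $[\gamma',\gamma'']\ne0$, if $X$ converges at one point, it converges everywhere.*

*Proof.* The convergence set is open. Suppose it has a boundary point, and consider a maximal disc of convergence centered very near that point. After rescaling, it suffices to prove the following: if $\Phi$ is holomorphic near $\{|s|\le5\}\times\{0\}$ and $X$ converges for $|s|\le1$, then $X$ converges for $|s|<1.1$.

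For small $y$, $|s|<2$ and $|ny|<3$, we have
$$\Phi^n(s,y)=(s+ny+O(y),\ y+O(y^2)).$$
So, for a small $\eta<0.01$, the field $(\Phi^n)^*X$ is holomorphic on
$$V_n=\{|s|<2,\ |y|<\eta,\ |s+ny|<0.99\}.$$
A point of $V_n\cap V_{n'}$ lies in all intermediate $V_k$. By invariance, these fields therefore agree and extend $X$.

Fix $|s_1|=\frac12$, and expand a component of $X$ as $\sum X_j(y)(s-s_1)^j$. Let $\alpha$ be the angle between $y\ne0$ and $s_1$. Some $n$ satisfies $|s_1+ny|\le\frac12|\sin\alpha|+0.01$. So the radius of convergence is at least $0.98-\frac12|\sin\alpha|$. By concavity of the logarithm, the geometric mean of this bound over $\alpha$ is at least
$$0.98^{1-2/\pi}\,0.48^{2/\pi}>0.61 .$$

The functions $j^{-1}\log|X_j|$ are subharmonic and uniformly bounded above on $|y|\le\eta/2$. As in Hartogs' lemma, Fatou's lemma and the Poisson formula give $|X_j(y)|\le0.6^{-j}$ for large $j$, uniformly near $y=0$. Thus $X$ converges for $|s-s_1|<0.6$. These discs cover $|s|<1.1$. ∎

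## 7. Proof of Theorem B

Let $\mathcal C$ be the compact Riemann surface normalizing the irreducible algebraic curve that contains the table. Regard $\gamma$ as a meromorphic map on $\mathcal C$. By §§5–6, $X$ converges outside a finite subset of $\mathcal C$.

Fix any point of $\mathcal C$, with local parameter $t$. A complex affine change of coordinates, which does not affect $\Phi$, gives
$$\gamma(t)=\big(t^a(1+O(t)),\ t^b(1+O(t))\big)$$
with distinct non-zero integers $a,b$. Call $\{a,b\}$ the *type* of the point.

Describe the pair of points $(t,t\xi)$ by the coordinates $(t,\xi)$. We have
$$t^{1-a-b}[\gamma'(t),\gamma(t\xi)]=G(\xi)+O(t),\qquad G(\xi)=a\xi^b-b\xi^a .$$
This function has a non-degenerate critical point at $\xi=1$, also when $t=0$. If $\sigma_t$ is its local involution, then
$$\Phi(t,\xi)=(t\xi,\ \sigma_{t\xi}(1/\xi)),$$
which is holomorphic near $(0,1)$.

The coefficients of $X$, as a series in $\xi-1$, are therefore holomorphic at $t=0$. They obey a geometric bound on a small circle $|t|=\text{const}$. By the maximum principle, **$X$ converges at $t=0$**. Restricting to the invariant line $t=0$, we find that $g(\xi)=\sigma_0(1/\xi)$ has a convergent generator.

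**Lemma 7.** *At every point, $b/a\in\{-1,2,\frac12\}$.*

*Proof.* Assume $a+b\ne0$. Replacing $\xi$ by a power and exchanging $a,b$ if necessary, we may assume that $a,b$ are coprime and $b>|a|$.

In the coordinate $z=\log\xi$, we have $g(z)=z-\frac{a+b}3z^2+\cdots$. The involution $z\mapsto-z$ conjugates $g$ to $g^{-1}$. So the generator is $v(z)\partial_z$ with $v$ even, and $dz/v$ has an odd meromorphic primitive $\zeta$. Inverting it gives a function $\xi=\psi(\zeta)$, holomorphic for $|\zeta|>R$, with
$$\psi=1+\frac3{(a+b)\zeta}+\cdots,\qquad\psi(-\zeta)=\frac1{\psi(\zeta)},\qquad G(\psi(\zeta+1))=G\Big(\frac1{\psi(\zeta)}\Big). \tag{11}$$

*We claim that $\psi$ is rational.* Otherwise there is a maximal half-plane $\operatorname{Im}\zeta>Y$ to which $\psi$ extends meromorphically. The singular points on its boundary form a non-empty compact set. Let $\zeta_*$ be the leftmost one.

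Put $\psi_j(\zeta)=\psi(\zeta+j)$ for $j\in\mathbb Z$. Let $\mathcal F$ be an algebraic closure of the field these functions generate over $\mathbb C$. By (11), $\mathcal F$ is algebraic over $\mathbb C(\psi_{-1})$. We use three $\mathbb C$-automorphisms of $\mathcal F$.

1. The shift $\psi_j\mapsto\psi_{j+1}$ extends to $\mathcal F$.

2. For $j<0$ and for large $j$, the function $\psi_j$ is meromorphic at $\zeta_*$. So $\mathcal F$ embeds in the convergent Puiseux series at $\zeta_*$, where $\psi_0$ is branched. Monodromy gives an automorphism $\iota$ that fixes $\psi_j$ for $j<0$ and for large $j$, but moves $\psi_0$. Hence $\tilde\psi=\iota\psi_0$ is a root of $G(\xi)=G(\psi_0)$ different from $\psi_0$ and from $1/\psi_{-1}$.

3. Embed $\mathcal F$ in the Puiseux series at $\infty$. The substitution $\zeta\mapsto1-\zeta$ gives an automorphism $\varrho$ with $\varrho\psi_j=1/\psi_{-1-j}$. It fixes $G(\psi_0)$.

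The critical points of $G$ in $\mathbb C^*$ satisfy $\xi^{b-a}=1$, and their critical values are $(a-b)\xi^a$. By coprimality, the double root $1$ is the only multiple root of $G=G(1)$. The two roots of $G(\xi)=G(\psi_0)$ that tend to $1$ at infinity are $\psi_0$ and $1/\psi_{-1}$. Thus $\tilde\psi$ is a power series in $G(\psi_0)-G(1)$, and so $\varrho\tilde\psi=\tilde\psi$.

Form a graph whose vertices are the pairs $\{\xi,1/\xi\}$ with $\xi\in\mathcal F\setminus\mathbb C$. Join two vertices if they have representatives with the same value of $G$. This graph is locally finite, and our automorphisms preserve its distance $d$.

The number $d_n=d(\psi_j,\psi_{j+n})$ is finite and independent of $j$. For large $n$, applying $\iota$, $\varrho$ and $\iota^{-1}$ in turn gives
$$d_n=d(\psi_0,\psi_n)=d(\tilde\psi,\psi_n)=d(\tilde\psi,\psi_{-1-n})=d(\psi_0,\psi_{-1-n})=d_{n+1}.$$
So infinitely many distinct vertices $\psi_n$ lie in one ball. This contradicts local finiteness and proves the claim.

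If $a<0$, then $G^{-1}(\infty)=\{0,\infty\}$. By (11), the finite non-empty set of zeros and poles of $\psi$ is then invariant under $\zeta\mapsto\zeta+1$, which is impossible.

So $0<a<b$. Now (11) shows that $\psi$ has a zero at $\zeta$ exactly when it has a pole of the same order at $\zeta+1$. Hence
$$\psi=\prod_{i=1}^n\frac{\zeta-\zeta_i}{\zeta-\zeta_i-1}=1+\frac n\zeta+\cdots .$$
Thus $3/(a+b)$ is a positive integer, and $(a,b)=(1,2)$. ∎

**Lemma 8.** *No point has type $\{a,2a\}$ with $a\ge2$.*

*Proof.* At such a point we can write
$$\gamma=\Big(x,\ \tfrac12x^2+\sum_{\nu>2}c_\nu x^\nu\Big),\qquad x=t^a,\quad \nu\in\tfrac1a\mathbb Z .$$
The normalization map is generically injective, so some non-integer exponent occurs. Let $f=c_{\nu_0}x^{\nu_0}$ be the first such term, and put $k=a(\nu_0-2)$.

The germ at $t=\epsilon$ is affinely equivalent to the graph of $\frac12x^2+F$ near $x=1$, where $F=\sum c_\nu\epsilon^{a(\nu-2)}x^\nu$. Let $x_j=x\circ\Phi^j$ and $y=x_1-x$. Because $X$ converges at $t=0$, the generator $X_\epsilon$ of this graph is jointly holomorphic near $(\epsilon,x,y)=(0,1,0)$. At $\epsilon=0$ it is $Z=y\partial_x$, and $Z^2x=0$.

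The reflection law gives the formal identity
$$\frac{2\cosh X_\epsilon-2}{X_\epsilon^2}\,(X_\epsilon^2x)=x_1-2x+x_{-1}=2\Big(F'(x)-\frac{F(x_1)-F(x_{-1})}{x_1-x_{-1}}\Big).$$
All powers of $\epsilon$ below $k$ that occur are divisible by $a$, whereas $k$ is not. So the coefficient $\phi$ of $\epsilon^k$ in $X_\epsilon^2x$ satisfies
$$\frac{\cosh Z-1}{Z^2}\,\phi=\Big(1-\frac{\sinh Z}Z\Big)f' .$$
Therefore $\phi=\sum\mu_jy^jf^{(j+1)}(x)$, where
$$\sum\mu_jz^j=\frac{z(z-\sinh z)}{\cosh z-1}.$$
This function has a pole at $2\pi i$, so $\limsup|\mu_j|^{1/j}>0$. Since $\nu_0\notin\mathbb Z$, we have $|f^{(j+1)}(1)|^{1/j}\to\infty$. Thus the series for $\phi$ diverges, although $\phi$ is holomorphic. ∎

**End of the proof.** The cubic differential $[\gamma',\gamma'']\,dt^3$ has order $a+b-3$ at a point of type $\{a,b\}$. By Lemmas 7 and 8, only the following cases occur.

| Type | Order |
|---|---|
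| $\{1,2\}$ | $0$ |
| $\{-n,n\}$, $n\ge1$ | $-3$ |
| $\{-n,-2n\}$, $n\ge1$ | $-3n-3$ |

The orders sum to $6\operatorname{genus}(\mathcal C)-6$, and $\gamma$ has at least one pole. So the genus is zero, and there are two cases.

* The map $\gamma$ has one pole, of type $\{-1,-2\}$. Then the curve has degree two.
* It has two poles, each of a type $\{-n,n\}$. Place them at $z=0,\infty$. Affine arclength then satisfies $ds=C\,dz/z$. The affine curvature $\kappa$, defined by $\gamma_{sss}=-\kappa\gamma_s$, is holomorphic on $\mathbb C^*$. It has finite limits at $0$ and $\infty$, because $\gamma$ is a Laurent polynomial. So $\kappa$ is constant, and the curve is a conic.

A table contained in a conic is an ellipse. The last sentence of Theorem B follows from Lemma 2(ii). ∎
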